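\documentclass[reprint,aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\CNOT}{\mathtt{CNOT}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Composite Hidden Inverses: Coherent Error Cancellation at Every Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidden inverses reduce coherent errors in a parity-controlled $Z$ rotation by uncomputing the parity with the reversed pulse sequence. The cancellation is complete only at trivial angles, and at angle $\pi/2$ nothing is gained. Here we remove this restriction for every coherent error that reverses with the pulses. Three hidden inverse pairs, separated only by virtual $Z$ gates, cancel all such errors to first order at every angle. They use the faulty circuit six times, and we prove that no entangling operation can be protected in this way with five or fewer uses. For even $m$, a sequence of $2m+1$ pairs reduces an error $d$ to at most $d^{m+1}$, and the resulting logarithmic cost is necessary for a single rotation. For Hamiltonian simulation it is not. Rare correction steps restore the error scaling of the perfect product formula at a constant overhead, which is independent of the precision and the system size and tends to one with the gate error.
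\end{abstract}

\maketitle

\section{INTRODUCTION}

Miscalibrated and slowly drifting control fields produce coherent errors, which can add in amplitude over a circuit. They can be treated by composite pulses \cite{Wimperis,CORPSE,LYC}, by composite entangling gates \cite{Ichikawa,Ivanov,CVK}, or by randomization \cite{RC,PST,Sun}. Zhang \emph{et al.}\ \cite{Zhang} introduced a method that adds no gates. A self-adjoint gate such as $\CNOT$ can be run either as a pulse sequence or as the reversal of that sequence, and a suitable choice of these \emph{hidden inverses} makes neighboring errors cancel. The method has since been applied to trapped ions and superconducting qubits and included in compilers \cite{Majumder,Leyton,Ren}.

The main example of Ref.~\cite{Zhang} is a parity-controlled $Z$ rotation by an angle $\theta$. Under overrotation, the better of the two configurations is exact at $\theta=0$ or $\pi$. At every other angle its error remains of first order, and at $\theta=\pi/2$ the two configurations tie. In a Trotter circuit, the residual errors of the small rotations add up to a floor that more steps do not lower. The shortest explicit sequence known to us that cancels every coherent error of a $\CNOT$ uses 120 entangling gates \cite{CVK}.

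Here we show that hidden inverses can be composed so that the error cancels at every angle. The construction rests on one observation. The generator of the rotation, $Z\otimes\cdots\otimes Z$, is itself a product of virtual gates, so it is available without error and can serve as a reference for its faulty copy.

Section~\ref{sec:theory} gives a three-pair sequence, proves that its length is minimal, and extends it to all orders. Section~\ref{sec:trotter} removes the error floor of Trotter circuits at constant overhead. Section~\ref{sec:alt} compares the sequences with other methods, and Sec.~\ref{sec:end} concludes. All results are analytical, and the proofs are in the appendices.

\section{Designing sequences for reversible errors}
\label{sec:theory}

\subsection{Hidden inverse pairs and the error model}

Let $P=Z^{\otimes n}$ with $n\ge2$. The target is $P(\theta)=e^{-i\theta P/2}$ with $|\theta|\le\pi$, and we abbreviate $s_\theta=\sin(\theta/2)$ and $c_\theta=\cos(\theta/2)$. The circuit $C=\prod_{j<n}\CNOT(j,n)$ satisfies $C^\dagger Z_nC=P$, so $P(\theta)=C^\dagger Z_n(\theta)C$. We call one run of $C$, forward or reversed, a \emph{block}. Our assumptions are the following.

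(i) The forward block applies an unknown unitary $\tilde C$, the same each time, and the reversed block applies $\tilde C^\dagger$. We call such an error \emph{reversible}, and we assume nothing else about its form.

(ii) Single-qubit $Z$ rotations are exact, as they are when implemented by phase advances \cite{McKay}.

The one-qubit overrotations, two-qubit overrotations and phase misalignment studied in Ref.~\cite{Zhang} are reversible, in any combination and with different values on different gates. A detuning error is not.

The hidden inverse circuit of Ref.~\cite{Zhang} is the \emph{pair}
\begin{equation}
G(\theta)=\tilde C^\dagger Z_n(\theta)\tilde C=e^{-i\theta G/2},\qquad G=\tilde C^\dagger Z_n\tilde C .
\end{equation}
We measure the error in the operator norm by
\begin{equation}
d=\|G-P\|\le 2\|\tilde C-C\|,
\end{equation}
and assume $d<2$. Since $G^2=P^2=I$, a single pair has error
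\begin{equation}
\|G(\theta)-P(\theta)\|=|s_\theta|\,d. \label{eq:one}
\end{equation}

Jordan's lemma \cite{Jordan} states that two Hermitian unitaries split the Hilbert space into common invariant subspaces of dimension one or two. On a two-dimensional subspace, $P$ and $G$ are unit Bloch vectors separated by an angle $\gamma$, with $2\sin(\gamma/2)\le d$. On a one-dimensional subspace $G=P$ and all our sequences are exact, which we count as $\gamma=0$. Thus an arbitrary $n$-qubit error is a collection of single-qubit axis tilts. Conjugation by the exact gate $P$ reverses all of these tilts at once.

\subsection{Three pairs}

We use the reversed tilt in the middle of three pairs,
\begin{gather}
V(\theta)=G(a)\,P\,G(b)\,P\,G(a),\label{eq:three}\\
b=2\arcsin(s_\theta/2),\qquad a=(\theta-b)/2 .\nonumber
\end{gather}
These angles are those of the CORPSE pulse for a detuned spin \cite{CORPSE}, up to multiples of $2\pi$ and the sign of the middle rotation. Let $\kappa=1-\cos a$, which lies in $[0,\frac12]$.

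\medskip\noindent\textbf{Result 1.} \emph{For every $n$, every $\theta$ and every reversible error,}
\begin{equation}
\|V(\theta)-P(\theta)\|\le\tfrac12\sqrt{1+4\kappa}\,|s_\theta|\,d^2\le\tfrac{\sqrt3}{2}|s_\theta|\,d^2 .\label{eq:res1}
\end{equation}

The proof is in Appendix~\ref{app:three}. It also gives the entanglement fidelity $F_e=|\Tr[P(\theta)^\dagger V]|^2/4^n$ exactly. Write $x=\cos\gamma$, and let $\langle\cdot\rangle$ be the average over the subspaces, weighted by dimension. For one pair and for three pairs,
\begin{align}
F_e^{(1)}&=\left[1-s_\theta^2\langle1-x\rangle\right]^2,\label{eq:F1}\\
F_e^{(3)}&=\left[1-s_\theta^2\left\langle(1-x)^2\left(\tfrac12+\kappa+\kappa x\right)\right\rangle\right]^2.\label{eq:F3}
\end{align}

As an example, take the model of Ref.~\cite{Zhang} in which each M\o lmer-S\o rensen gate overrotates by a fraction $\epsilon$. Then $\tilde C=Ce^{-iE}$, with $E=\pm\alpha X_n\sum_{j<n}Z_j$ and $\alpha=\pi\epsilon/4$. Because $E$ anticommutes with $P$, we have $G=Pe^{-2iE}$. Hence $x=\cos(2\alpha\sum_jz_j)$, with $n-1$ independent uniform signs $z_j$. To leading order in $\alpha$,
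\begin{align}
1-F_e^{(1)}&\approx4s_\theta^2\,(n-1)\,\alpha^2,\\
1-F_e^{(3)}&\approx4s_\theta^2\,(1+4\kappa)(n-1)(3n-5)\,\alpha^4 .
\end{align}
The first line matches Ref.~\cite{Zhang} at this order. At $\theta=\pi/2$, where the original method gives no gain, $1+4\kappa=4-\sqrt7$. For $\epsilon=2\%$, these expressions fall from $4.9\times10^{-4}$ to $1.6\times10^{-7}$ for $n=2$, and from $4.4\times10^{-3}$ to $3.7\times10^{-5}$ for $n=10$.

For $n=2$, the rotation $P(-\pi/2)$ is a controlled-$Z$ gate up to single-qubit $Z$ rotations. Six faulty $\CNOT$s therefore make a controlled-$Z$ gate that is insensitive at first order to all fifteen error generators.

\subsection{Six blocks are necessary}

One might hope for a shorter sequence if arbitrary perfect single-qubit gates were allowed. There is none. Split the qubits into two nonempty sets, and call a unitary \emph{local} if it is a product across the split. For any unitary $C$, consider
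\begin{equation}
V_E=L_N\tilde C^{e_N}L_{N-1}\cdots L_1\tilde C^{e_1}L_0,\quad\tilde C=Ce^{-iE},\label{eq:general}
\end{equation}
with exact local gates $L_k$ and orientations $e_k=\pm1$. The sequence is \emph{first-order robust} if, for every Hermitian $E$, the term of $V_E$ linear in $E$ changes only the global phase.

\medskip\noindent\textbf{Result 2.} \emph{If a sequence of the form (\ref{eq:general}) is first-order robust and $N\le5$, then $V_0$ is local.}\medskip

The proof is in Appendix~\ref{app:six}. The rotation $P(\theta)$ is not local for $0<|\theta|<\pi$, so Eq.~(\ref{eq:three}) has the minimum length.

The bound also counts individual gates. Suppose that the coupling graph is a tree, with one native $\CNOT$ per edge, and that each $\CNOT$ has its own arbitrary reversible error on the register. Cutting an edge makes all the other gates local, so a robust circuit for $P(\theta)$ uses every edge at least six times. Collecting the parity along the tree and applying Eq.~(\ref{eq:three}) attains this total of $6(n-1)$ gates.

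\subsection{Higher orders}

To go further, we use pairs to rotate the faulty axis $G$ toward $P$. Define
\begin{equation}
W=P\,G(\varphi_m)\cdots P\,G(\varphi_1),\qquad G_m=W^\dagger GW,
\end{equation}
with $G_0=G$. Then $e^{-i\theta G_m/2}=W^\dagger G(\theta)W$ consists of $2m+1$ pairs. It is again a hidden inverse circuit, and $\theta$ enters only through one virtual gate.

\medskip\noindent\textbf{Result 3.} \emph{For every even $m$ there are phases $\varphi_1,\dots,\varphi_m$, independent of $n$, $\theta$ and the error, such that for all $d<\sqrt2$,}
\begin{equation}
\|G_m-P\|\le d\,\rho^m,\qquad\rho=d\sqrt{1-d^2/4}<1.\label{eq:res3}
\end{equation}
\emph{The error of the rotation is therefore at most $|s_\theta|d\rho^m\le|s_\theta|d^{m+1}$. No choice of $m$ phases gives a higher order in $d$.}\medskip

For $m=2$, the phases are $\varphi_1=\arccos\frac14$ and $\varphi_2=\arccos\frac78$. Appendix~\ref{app:high} constructs them for all even $m$. On each subspace, the sequence is a broadband inversion pulse of the kind found by Wimperis \cite{Wimperis} and by Low, Yoder and Chuang \cite{LYC}.

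The same appendix bounds every sequence of the form (\ref{eq:general}), with $C$ the parity circuit and the split separating qubit $n$ from the rest. For $|\theta|\le\pi/2$ and $0<\eta\le2$, some reversible error with $\|\tilde C-C\|\le\eta$ gives
\begin{equation}
\|V_E-e^{i\chi}P(\theta)\|\ge|s_\theta|\,(\eta/4)^N\quad\text{for all }\chi.\label{eq:lower}
\end{equation}
For $\eta\le1/4$ and $0<|\theta|\le\pi/2$, the number of blocks needed to guarantee an error $|s_\theta|\xi$, with $\xi<1$, thus obeys
\begin{equation}
\frac{\log(1/\xi)}{\log(4/\eta)}\le N\le\frac{4\log(1/\xi)}{\log[1/(2\eta)]}+6 .
\end{equation}

\section{Hamiltonian simulation with constant overhead}
\label{sec:trotter}

Consider $H=\sum_jh_jP_j$, where the $P_j$ are Pauli operators. Each term has its own Clifford block, and hence its own faulty generator $G_j$. In this section we take the single-qubit Pauli gates to be exact, as well as the $Z$ rotations. We assume a known bound $\|G_j-P_j\|\le d<\sqrt2$.

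Let $\Sigma_j$ be a set of qubits that supports $P_j$ and its faulty block, and define
\begin{equation}
\Lambda=\sum_j|h_j|,\qquad g=\max_j\sum_{i:\,\Sigma_i\cap\Sigma_j\ne\emptyset}|h_i| .
\end{equation}
For a lattice Hamiltonian with local errors, $g$ does not grow with the lattice. For unrestricted errors, $g=\Lambda$.

Fix a product formula of order $p\ge1$. For Hermitian terms $A_j$ it reads
\begin{equation}
S_A(t)=\prod_\mu e^{-it\,a_\mu h_{j_\mu}A_{j_\mu}}=e^{-it\sum_jh_jA_j}+O(t^{p+1}).
\end{equation}
Let $\Upsilon=\max_j\sum_{\mu:j_\mu=j}|a_\mu|$ and $\lambda=8e\Upsilon g$. With perfect gates, $r$ steps of size $\tau=T/r$ give $S_P(\tau)^r$. The commutator bound of Ref.~\cite{Childs} puts this within $O(\Lambda T(g\tau)^p)$ of $e^{-iHT}$.

With plain hidden inverses, the circuit converges instead to $\exp(-iT\sum_jh_jG_j)$. Already for one term, Eq.~(\ref{eq:one}) leaves an error $|\sin(hT)|\,\|G-P\|$ for every $r$. We could lower the floor to order $\tau^p$ by protecting each rotation separately, but by Eq.~(\ref{eq:lower}) this multiplies the gate count by a factor of order $\log(1/\tau)$.

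We avoid this factor by applying the long sequences rarely. Choose an integer $M\ge2$ and an even $q$ with $\rho^q\le1/(2M^p)$. Let $S_\ell$ be the formula in which every term is replaced by its version from Result 3 with $m=q\ell$. The circuit runs the cheap step $S_0(\tau)$ throughout. After every $M^\ell$ steps, it inserts the correction
\begin{equation}
S_\ell(M^\ell\tau)\,S_{\ell-1}(M^\ell\tau)^{-1}\label{eq:corr}
\end{equation}
for $\ell=1,\dots,J$, where
\begin{equation}
J=\max\{0,\lceil\log_M(1/\lambda\tau)\rceil\}.
\end{equation}
When several corrections fall at the same point, the lower levels act first. A final incomplete group of $k<M^\ell$ steps is corrected with $k\tau$ in place of $M^\ell\tau$. Adding the difference between a fine and a coarse model in this way is the idea behind parareal integration and multilevel Monte Carlo \cite{parareal,Giles}.

\medskip\noindent\textbf{Result 4.} \emph{The corrected circuit $\mathcal V$ satisfies}
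\begin{equation}
\|\mathcal V-S_P(\tau)^r\|\le6\,dM^p\,\Upsilon\Lambda T\,(\lambda\tau)^p.\label{eq:res4}
\end{equation}
\emph{Its number of blocks, divided by that of $r$ unprotected steps, is at most}
\begin{equation}
1+\frac{2q+2}{M-1}+\frac{4q}{(M-1)^2}+\frac{2J(qJ+1)}{r}.\label{eq:cost}
\end{equation}

The proof is in Appendix~\ref{app:trotter}. For $\lambda T\ge1$ we have $J\le1+\log_Mr$, so the last term vanishes as $r$ grows. Two choices of $M$ are of interest.

For any $d<\sqrt2$, we can take $M=2$. The overhead then tends to at most $6q+3$, where $q$ depends only on $p$ and $d$. The faulty gates achieve the error $O(\Lambda T(g\tau)^p)$ of perfect gates, with no floor and no logarithmic factor.

For $d\le2^{-(p+1)}$, we can take $q=2$ and $M=\lfloor d^{-1/(p+1)}\rfloor$. The limiting overhead is then $1+O(d^{1/(p+1)})$, and the prefactor $6dM^p$ is at most $6d^{1/(p+1)}$. As $d\to0$, the added gates become a vanishing fraction of the circuit, and the added error becomes a vanishing fraction of the worst-case Trotter bound.

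The proof treats each group of $M^J$ steps separately, so the gate errors may change between these groups.

\section{Comparison with other methods}
\label{sec:alt}

\subsection{Composite two-qubit gates}

The sequences of Refs.~\cite{Ichikawa,Ivanov} correct an error in the entangling angle, assuming exact single-qubit rotations. For a $\CNOT$, they multiply the total entangling angle by at least four. Equation~(\ref{eq:three}) multiplies it by three, reuses the calibrated gate, and cancels all reversible errors, including those of the single-qubit pulses inside the block. For $n=2$ with overrotation alone, a composite gate of variable angle can still be cheaper.

\subsection{Sequences for general systematic errors}

Calderon-Vargas and Kestner \cite{CVK} cancel every first-order error of a $\CNOT$ with 120 entangling gates, and they reach higher orders by nesting. Their construction already uses $ZZ$ as an echo pulse. It needs exact single-qubit gates about several axes, but it does not need the error to be reversible. Results 1 and 2 show that, for reversible errors, the optimal count is exactly six.

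Reichardt and Grover \cite{RG} use our assumption (i), and they obtain polylogarithmic cost by concatenation. Their sequences call for $\pi/3$ rotations about a reference axis and about its image under the gate. For the parity circuit, one of these would be the entangling operation that we are trying to build. We need only a $\pi$ rotation about that axis, which is the local gate $P$, and our cost is logarithmic. The reduction to invariant planes is standard in quantum signal processing \cite{GSLW}, which has also been applied to search oracles with coherent errors \cite{Allen}.

\subsection{Twirling}

Randomized compiling \cite{RC} adds no entangling gates and slows the accumulation of coherent errors, even in a single realization \cite{Sun}. It leaves the infidelity of each gate unchanged. Pseudo-twirling \cite{PST} leaves a second-order error in the rotation angle, which must be absorbed by calibration \cite{Pandit}. The analogous step in our setting, averaging $G$ with $PGP$, gives $P\cos\gamma$ on each subspace. It lowers the Trotter floor from order $d$ to order $d^2$, whereas Result 4 removes the floor.

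\subsection{Errors outside the model}

Our sequences do not correct stochastic noise or the part of an error that fails to reverse. If each block departs from assumption (i) by at most $\zeta$ in diamond norm, a sequence of $N$ blocks acquires an additional error of at most $N\zeta$. Crosstalk whose phase does not follow the virtual frame of the affected qubit is covered only if the $Z$ rotations are applied physically.

As a rough estimate, let each $\CNOT$ have a stochastic infidelity $p_s$. Three pairs add about $4(n-1)p_s$, so in the overrotation model they improve on one pair when $p_s\lesssim s_\theta^2\alpha^2$. This condition was not met in the experiment of Ref.~\cite{Zhang}. The three-pair sequence is intended for devices in which coherent errors dominate.

\section{Conclusions and outlook}
\label{sec:end}

The angle dependence of hidden inverses can be removed with the same controls that the original method uses. Six blocks are necessary and sufficient to cancel every reversible error of a parity-controlled rotation at first order. Higher accuracy has a logarithmic cost for one rotation, but only a constant cost in a product formula of fixed order.

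Several questions remain open. At high order, our upper and lower bounds differ by a constant factor, which approaches four for small errors. The lower bounds do not cover measurements or ancillas prepared in known states. We have not optimized the constants in Eq.~(\ref{eq:res4}), and the practical choice of $M$ calls for a numerical and experimental study.

\appendix

\section{ERROR OF THE THREE-PAIR SEQUENCE}
\label{app:three}

On a two-dimensional subspace, choose a basis in which $P=\sigma_z$ and $G=x\sigma_z+\sin\gamma\,\sigma_x$. Put $u=1-x^2$. We decompose
\begin{equation}
PGP=(1-2u)G+G_\perp ,
\end{equation}
where $G_\perp$ anticommutes with $G$ and has $\sigma_z$ component $2ux$. Since $\sin(b/2)=s_\theta/2$, the middle factor of Eq.~(\ref{eq:three}) is
\begin{equation}
PG(b)P=G(b)+is_\theta uG-\tfrac i2s_\theta G_\perp .
\end{equation}
Using $G(a)G_\perp G(a)=G_\perp$ and $2a+b=\theta$, we obtain
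\begin{equation}
V=G(\theta)+is_\theta u\,(G\cos a-i\sin a)-\tfrac i2s_\theta G_\perp .
\end{equation}
The overlap with the target is therefore
\begin{equation}
f=\tfrac12\Tr[P(\theta)^\dagger V]=c_\theta^2+c_\theta s_\theta u\sin a+s_\theta^2x(1+\kappa u).
\end{equation}
The identity $\sin(\theta/2-a)=s_\theta/2$ gives $c_\theta\sin a=s_\theta(\frac12-\kappa)$. Hence
\begin{align}
1-f&=s_\theta^2\left[1-x-\tfrac u2+\kappa u(1-x)\right]\nonumber\\
&=s_\theta^2(1-x)^2\left[\tfrac12+\kappa(1+x)\right].
\end{align}

Averaging over the subspaces gives Eq.~(\ref{eq:F3}). For one pair the overlap is $c_\theta^2+s_\theta^2x$, which gives Eq.~(\ref{eq:F1}).

Both $V$ and $P(\theta)$ lie in $SU(2)$, so their squared distance is $2(1-f)$. Equation~(\ref{eq:res1}) follows from $1-x\le d^2/2$ and $1+x\le2$. Finally, $a$ is odd and increasing in $\theta$, with $a=\pi/3$ at $\theta=\pi$. Thus $\kappa\le\frac12$.

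\section{SEQUENCES OF AT MOST FIVE BLOCKS}
\label{app:six}

We may assume that $C$ is not local and that $N\ge1$. We write $\simeq$ for equality up to a phase. Exchanging $C$ with $C^\dagger$ reverses all the orientations, so we may also assume $e_1=+1$.

Let $F_k$ be the ideal circuit up to the point where the $k$th error acts. This point is just before the block if $e_k=+1$, and just after it if $e_k=-1$. Then
\begin{equation}
V_E=V_0\Big[I-i\sum_ke_kF_k^\dagger EF_k+O(\|E\|^2)\Big].
\end{equation}
Robustness means that the sum is a multiple of $I$, and its trace fixes the multiple:
\begin{equation}
\sum_ke_kF_k^\dagger EF_k=(N_+-N_-)\,2^{-n}\Tr[E]\,I .\label{eq:robust}
\end{equation}
Here $N_\pm$ counts the two orientations. By linearity, Eq.~(\ref{eq:robust}) holds for all matrices $E$.

If $N_+\neq N_-$, move the minority terms to the other side. A sum of at most five unitary channels then equals a completely positive map plus a positive multiple of the completely depolarizing channel. The first has Choi rank at most five, and the second has full rank $4^n$. This standard rank count leaves only $N_+=N_-=1$ and $N_+=N_-=2$.

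Define $R_{kl}=F_kF_l^\dagger$. For the orientations $(e_k,e_{k+1})$, the ratio $R_{k+1,k}$ is
\begin{equation}
\begin{array}{ll}
(+,+):\ L_kC,&\quad(+,-):\ C^\dagger L_kC,\\
(-,+):\ L_k,&\quad(-,-):\ C^\dagger L_k .
\end{array}
\end{equation}
Moreover, $V_0=L_NR_{N1}L_0$ if $e_N=-1$, and $V_0=L_NCR_{N1}L_0$ if $e_N=+1$. For $N=2$, Eq.~(\ref{eq:robust}) gives $R_{21}\simeq I$, so $V_0$ is local.

For $N=4$, let $F_i,F_j$ be the positive frames and $F_k,F_l$ the negative ones. They are two sets of Kraus operators for the same map. By the unitary freedom of Kraus operators \cite{NC}, $F_k=vF_i+wF_j$ and $F_l=v'F_i+w'F_j$, with a unitary matrix of coefficients. There are two cases.

\emph{Matched case.} If $vw=0$, the negative frames equal the positive frames up to phases, in some order.

\emph{Rotated case.} If $vw\neq0$, the unitarity of $F_k$ gives $\bar vwR_{ji}+v\bar wR_{ji}^\dagger=0$. After changing the phase of $F_j$, we have $R_{ji}=Q$ with $Q$ Hermitian and unitary, and $\bar vw$ is imaginary. For some real $\beta$, it follows that
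\begin{equation}
F_j=QF_i,\quad F_k\simeq e^{i\beta Q}F_i,\quad F_l\simeq Qe^{i\beta Q}F_i .
\end{equation}
Thus $R_{lk}\simeq Q$ and $R_{li}\simeq R_{kj}$, and every ratio commutes with $Q$.

It remains to check three patterns of orientations.

(1) Pattern $(+,-,+,-)$. In the matched case, $R_{41}\simeq I$ or $R_{41}\simeq R_{32}=L_2$. In the rotated case, $R_{41}\simeq R_{23}=L_2^\dagger$. Each of these makes $V_0$ local.

(2) Pattern $(+,-,-,+)$. The matching $F_3\simeq F_1$ would give $I\simeq C^\dagger L_2C^\dagger L_1C$. This makes $C$ local and is excluded. In the other matching, and in the rotated case, $R_{41}\simeq R_{32}=C^\dagger L_2$. Then $V_0\simeq L_4L_2L_0$ is local.

(3) Pattern $(+,+,-,-)$. The matching $F_3\simeq F_1$ would give $I\simeq C^\dagger L_2CL_1C$, which again makes $C$ local. The other matching gives $R_{41}\simeq I$. In the rotated case, $L_1C\simeq Q$, so
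\begin{equation}
R_{41}\simeq R_{32}=C^\dagger L_2C=Q\,L_1L_2L_1^\dagger\,Q .
\end{equation}
Since $R_{32}$ commutes with $Q$, it equals $L_1L_2L_1^\dagger$. Hence $V_0$ is local, which proves Result 2.

\section{SEQUENCES OF ARBITRARY ORDER}
\label{app:high}

\textit{Polynomial description.}---On a two-dimensional subspace, now choose $G=\sigma_z$ and $P=x\sigma_z+\sin\gamma\,\sigma_x$. Consider the matrices
\begin{equation}
B(x)\sigma_z+\sin\gamma\,[\mathrm{Re}\,Q(x)\,\sigma_x+\mathrm{Im}\,Q(x)\,\sigma_y],
\end{equation}
where $B$ is a real odd polynomial, $Q$ is a complex even polynomial, and, for real $x$,
\begin{equation}
B^2+(1-x^2)|Q|^2=1,\qquad B(1)=1.\label{eq:norm}
\end{equation}
The matrix $P$ corresponds to $(B,Q)=(x,1)$. Conjugation by $G(\varphi)$ multiplies $Q$ by $e^{i\varphi}$. Conjugation by $P$ acts as
\begin{equation}
B\to2xh-B,\quad Q\to2h-Q,\label{eq:step}
\end{equation}
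where $h=xB+(1-x^2)\mathrm{Re}\,Q$. Both operations preserve the parities and Eq.~(\ref{eq:norm}). Thus $WPW^\dagger$ has this form with $\deg B\le2m+1$, and on the subspace
\begin{equation}
\|G_m-P\|^2=\|G-WPW^\dagger\|^2=2[1-B(x)].\label{eq:dist}
\end{equation}

Conversely, every pair $(B,Q)$ satisfying Eq.~(\ref{eq:norm}) with $\deg B\le2m+1$ is reached with at most $m$ factors in $W$, up to a final rotation that does not change $B$. We show this by the degree reduction method of Ref.~\cite{LYC}.

Let $B=b_0x^{2k+1}+b_1x^{2k-1}+\cdots$ with $b_0\ne0$. Equation~(\ref{eq:norm}) forces $Q=q_0x^{2k}+q_1x^{2k-2}+\cdots$ with $|q_0|=|b_0|$. Rotate so that $q_0=b_0$. If $k=0$, we have arrived at $(x,1)$. If $k\ge1$, the coefficient of $x^{4k}$ in Eq.~(\ref{eq:norm}) gives $\mathrm{Re}\,q_1=b_1+b_0/2$. Then $h$ has leading term $\frac12b_0x^{2k}$, and Eq.~(\ref{eq:step}) lowers the degree of $B$ by at least two. Repeating these steps and then inverting them gives the phases.

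\textit{Choice of polynomial.}---Take the maximally flat polynomial
\begin{equation}
B_m(x)=x\sum_{j=0}^mc_j(1-x^2)^j,\qquad c_j=4^{-j}\binom{2j}{j}.
\end{equation}
Its derivative telescopes to $(2m+1)c_m(1-x^2)^m$. For even $m$, it is therefore increasing on the real line, with $B_m(0)=0$ and $B_m(1)=1$.

The ratio $(1-B_m^2)/(1-x^2)$ is a real polynomial in $y=x^2$. It is nonnegative for $y\ge0$ by monotonicity. It is also nonnegative for $y<0$, because $B_m^2$ is $y$ times the square of a real polynomial in $y$. A polynomial that is nonnegative on the real line is the squared modulus of a complex polynomial. This supplies the required $Q$.

For $d<\sqrt2$ we have $x>0$, so $x\sum_{j\ge0}c_ju^j=1$ with $u=1-x^2$. Since the $c_j$ decrease,
\begin{equation}
1-B_m=x\sum_{j>m}c_ju^j\le u^mx\sum_{j\ge1}c_ju^j=u^m(1-x).
\end{equation}
With $u\le\rho^2$ and $2(1-x)\le d^2$, Eq.~(\ref{eq:dist}) gives Eq.~(\ref{eq:res3}).

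A higher order would require $1-B$ to have a zero of order $m+2$ at $x=1$. The even polynomial $B'$ would then have at least $2m+2$ zeros and degree at most $2m$. It would vanish identically, contradicting $B(0)=0$ and $B(1)=1$.

For $m=2$, Eq.~(\ref{eq:step}) gives $Q(1)=2-e^{i\varphi_2}(2-e^{i\varphi_1})$. This vanishes for $e^{i\varphi_1}=(1+i\sqrt{15})/4$ and $e^{i\varphi_2}=(7+i\sqrt{15})/8$. By Eq.~(\ref{eq:norm}), $1-B$ then has a triple zero at $x=1$, which forces $B=B_2$.

\textit{Lower bound.}---We use the polynomial method \cite{Beals}. The parity circuit is Hermitian, so $\Pi=(I-C)/2$ is a projector. Consider the errors $\tilde C_t=Ce^{it\Pi}$. They satisfy $\|\tilde C_t-C\|=2|\sin(t/2)|$ and $\tilde C_\pi=I$.

For a sequence of $N$ blocks, $1-F_e$ is a trigonometric polynomial in $t$ of degree at most $N$. Its even part is a polynomial $w(y)$ of degree at most $N$ in $y=\sin^2(t/2)$.

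At $t=\pi$ the whole sequence is local. The normalized operator Schmidt coefficients of $P(\theta)$ are $c_\theta$ and $|s_\theta|$, so its fidelity with a local unitary is at most $c_\theta^2$ when $|\theta|\le\pi/2$. Hence $w(1)\ge s_\theta^2$.

Let $\Delta^2$ be the largest value of $1-F_e$ for $\|\tilde C_t-C\|\le\eta$. Then $|w|\le\Delta^2$ on $[0,\eta^2/4]$. Outside an interval, a polynomial bounded on it grows no faster than the Chebyshev polynomial $T_N$ \cite{Rivlin}. Therefore
\begin{equation}
s_\theta^2\le\Delta^2\,T_N(8/\eta^2-1)\le\Delta^2(16/\eta^2)^N .
\end{equation}
Since $1-F_e\le\|V_E-e^{i\chi}P(\theta)\|^2$, Eq.~(\ref{eq:lower}) follows.

\section{ERROR OF THE CORRECTED PRODUCT FORMULA}
\label{app:trotter}

\textit{Stability of the Trotter defect.}---For an integer $k\ge1$, define $D_A(t)=S_A(t)^{-1}S_A(t/k)^k$. Let $A_j$ and $A_j'$ be Hermitian, of norm at most one and supported on $\Sigma_j$, with $\|A_j-A_j'\|\le\delta$. We claim that for all $t\ge0$,
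\begin{equation}
\|D_A(t)-D_{A'}(t)\|\le2\Upsilon\Lambda t\,\delta\,(\lambda t)^p .\label{eq:lip}
\end{equation}

The operator $D_A$ is a product of factors $e^{-itw_\mu A_{j_\mu}}$, with $\sum_{\mu:j_\mu=j}|w_\mu|\le2\Upsilon|h_j|$. Replacing one factor at a time bounds the left side by $2\Upsilon\Lambda t\delta$. This proves the claim for $\lambda t\ge1$.

For $\lambda t<1$, expand the Hermitian generator
\begin{equation}
K_A(t)=i\dot D_AD_A^{-1}=\sum_\nu t^\nu K_{A,\nu}.
\end{equation}
The order condition gives $D_A=I+O(t^{p+1})$, so $K_{A,\nu}=0$ for $\nu<p$, and likewise for $A'$.

The coefficient $K_{A,\nu}$ is a sum of $\nu$-fold nested commutators. Each is labeled by an innermost factor $\mu_0$ and a multiset $\{\mu_1,\dots,\mu_\nu\}$ of factors to its left. Its coefficient has modulus $|w_{\mu_0}\cdots w_{\mu_\nu}|$ divided by the factorials of the multiplicities in the multiset. Replacing $A$ by $A'$ changes the commutator by at most $2^\nu(\nu+1)\delta$. Both versions vanish unless the overlap graph of the $\nu+1$ supports is connected.

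The weighted sum over multisets equals $1/\nu!$ times a sum over ordered tuples. Every connected graph contains one of the $(\nu+1)^{\nu-1}$ labeled spanning trees. For a fixed tree rooted at $\mu_0$, summing from the leaves gives at most $(2\Upsilon g)^\nu$, and summing over $\mu_0$ gives at most $2\Upsilon\Lambda$. Using $(\nu+1)^\nu/\nu!\le e^\nu$, we find
\begin{equation}
\|K_{A,\nu}-K_{A',\nu}\|\le2\Upsilon\Lambda\delta\,(\lambda/2)^\nu .
\end{equation}
The distance between two unitary evolutions is at most the time integral of the distance between their generators. The left side of Eq.~(\ref{eq:lip}) is thus at most
\begin{equation}
2\Upsilon\Lambda t\,\delta\sum_{\nu\ge p}\frac{(\lambda t/2)^\nu}{\nu+1}\le2\Upsilon\Lambda t\,\delta\,(\lambda t)^p ,
\end{equation}
which proves the claim.

\textit{Recursion over the levels.}---Let $\mathcal V_\ell(k)$ be the circuit for one level-$\ell$ group of $k\le M^\ell$ steps, including all corrections up to level $\ell$. Then $\mathcal V_0(1)=S_0(\tau)$, and
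\begin{equation}
\mathcal V_\ell(k)=S_\ell(k\tau)\,S_{\ell-1}(k\tau)^{-1}\prod_i\mathcal V_{\ell-1}(k_i),
\end{equation}
where the subgroups satisfy $\sum_ik_i=k$. Put $\Delta_\ell(k)=\|\mathcal V_\ell(k)-S_\ell(\tau)^k\|$.

Replace the product by $S_{\ell-1}(\tau)^k$, at a cost of at most $\sum_i\Delta_{\ell-1}(k_i)$. The result is $S_\ell(k\tau)D_{\ell-1}(k\tau)$, whereas $S_\ell(\tau)^k=S_\ell(k\tau)D_\ell(k\tau)$. Here $D_\ell$ is the defect for the level-$\ell$ terms, which are Hermitian unitaries supported on the sets $\Sigma_j$.

By Eq.~(\ref{eq:res3}) and $\rho^q\le\frac14$, the terms at consecutive levels differ by at most $\delta_\ell=\frac54d\rho^{q(\ell-1)}$. Equation~(\ref{eq:lip}) gives
\begin{equation}
\Delta_\ell(k)\le\sum_i\Delta_{\ell-1}(k_i)+2\Upsilon\Lambda k\tau\,\delta_\ell\,(\lambda M^\ell\tau)^p .
\end{equation}
Since $\rho^qM^p\le\frac12$, we have $\sum_\ell\delta_\ell M^{p\ell}\le\frac52dM^p$. Summing over all groups and levels yields
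\begin{equation}
\|\mathcal V-S_J(\tau)^r\|\le5\,dM^p\,\Upsilon\Lambda T(\lambda\tau)^p .
\end{equation}

The choice of $J$ gives $\rho^{qJ}\le M^{-pJ}\le(\lambda\tau)^p$. Replacing one factor at a time, we therefore have
\begin{equation}
\|S_J(\tau)^r-S_P(\tau)^r\|\le d\,\Upsilon\Lambda T(\lambda\tau)^p .
\end{equation}
Adding the last two bounds proves Eq.~(\ref{eq:res4}).

\textit{Gate count.}---The formula $S_\ell$ and its inverse each cost $2q\ell+1$ unprotected steps. The correction (\ref{eq:corr}) thus costs $4q\ell-2q+2$ steps, and it occurs $\lceil r/M^\ell\rceil\le r/M^\ell+1$ times. Equation~(\ref{eq:cost}) follows from
\begin{gather}
\sum_{\ell\ge1}\frac{4q\ell-2q+2}{M^\ell}=\frac{2q+2}{M-1}+\frac{4q}{(M-1)^2},\\
\sum_{\ell=1}^J(4q\ell-2q+2)=2J(qJ+1).
\end{gather}

\end{document}
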